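\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Periodic solutions of large action to a singular Lorentz force equation without global assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lorentz force equation
$$
\frac{d}{dt}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right)=q\left(E(t,x)+\dot x\times B(t,x)\right),\qquad x\in\RR^3,
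$$
for $T$-periodic potentials with finitely many moving attractive singularities. Boscaggin, Dambrosio and Papini found infinitely many $T$-periodic solutions under a global sign condition, a global bound on the vector potential and a decay condition at infinity. We remove all three hypotheses: a blow-up condition near the singularities, weaker than the Keplerian one, already yields $T$-periodic solutions of arbitrarily large action. For a Coulomb singularity of strength $\alpha$, every sufficiently high interval of length $\ell$ contains the actions of at least $c\ell/(2\pi\alpha)-O(1)$ solutions. For a centre at rest the potentials need only be defined in a ball of radius larger than $cT/2$. Examples show that neither this radius nor the Keplerian exponent can be lowered. We apply the result to Li\'enard-Wiechert potentials and to the spatial relativistic Kepler problem with an arbitrary periodic forcing potential.
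\end{abstract}

\section{Introduction}

A particle of mass $m$ and charge $q$ in a prescribed electromagnetic field obeys, if radiation losses are neglected, the Lorentz force equation
\begin{equation}\label{eq:intro}
\frac{d}{dt}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right)=q\left(E(t,x)+\dot x\times B(t,x)\right),\qquad x\in\RR^3,
\end{equation}
see \cite{Ja}. Here $c$ is the speed of light, and the fields derive from a scalar potential $V$ and a vector potential $A$:
\begin{equation}\label{eq:fields}
E=-\nabla_xV-\partial_tA,\qquad B=\operatorname{curl}_xA.
\end{equation}
With the normalization $q/m=1$, the action of a $T$-periodic path is
\begin{equation}\label{eq:action}
I(x)=\int_0^T\left[c^2\left(1-\sqrt{1-\frac{|\dot x|^2}{c^2}}\right)-V(t,x)+A(t,x)\cdot\dot x\right]dt.
\end{equation}
A critical point theory for this non-smooth functional was built by Arcoya, Bereanu and Torres \cite{ABT19,ABT20} for regular potentials. Existence results for singular fields can be found in \cite{GT}, where degree theory is used, and in \cite{AS,Be}.

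The works closest to ours are two papers by Boscaggin, Dambrosio and Papini. The first one \cite{BDP1} concerns the forced relativistic Kepler problem
\begin{equation}\label{eq:kepler}
\frac{d}{dt}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right)=-\alpha\frac{x}{|x|^3}+\nabla_xU(t,x),\qquad \alpha>0,
\end{equation}
in the plane. For every smooth $T$-periodic $U$, it provides two $T$-periodic solutions with each non-zero winding number. The second one \cite{BDP2} treats \eqref{eq:intro} in space, with potentials that are singular along $N$ periodic curves $r_1,\dots,r_N$. Its main result \cite[Theorem 3.1]{BDP2} gives infinitely many $T$-periodic solutions if $V\le-\kappa/|x-r_i(t)|$ near each curve, for some $\kappa>0$, and moreover
\begin{equation}\label{eq:old}
\begin{gathered}
V<0\quad\text{and}\quad c|A|\le-\kappa'V\quad\text{everywhere, with }\kappa'\in(0,1),\\
|V|+|E|+|B|\to0\quad\text{as }|x|\to\infty.
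\end{gathered}
\end{equation}
For \eqref{eq:kepler} in space, that theorem is applied to positive potentials $U$ which vanish at infinity with their gradient. Conditions \eqref{eq:old} exclude a uniform electric field, a constant magnetic field and a plane wave. The theorem also gives no information on the position or the action of the solutions, and it leaves open whether there are infinitely many critical levels. The later multiplicity results for the spatial problem \eqref{eq:kepler} that we know of are perturbative \cite{BFP1,BFP2}; see also \cite{BFP3} for the fixed-energy problem.

Our purpose is to show that \eqref{eq:old} can be dropped altogether. We only assume that, close to the curves $r_i$,
\begin{equation}\label{eq:new}
-V(t,x)-c|A(t,x)|\ge g(|x-r_i(t)|),\qquad\text{with $g$ non-increasing and }\int_0^1g=+\infty,
\end{equation}
and we find a sequence of $T$-periodic solutions whose actions tend to $+\infty$ (cf. Theorem \ref{thm:main}). If one of the singularities is of Coulomb type with strength $\alpha$, we also count the solutions: at least
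$$
\frac{c}{2\pi\alpha}\,(b''-b')-C
$$
of them have action in $[b',b'']$, whenever $C\le b'\le b''$. The potentials need only be defined near the set that a periodic path of speed at most $c$ can reach from a singularity. For a centre at rest, this set is the ball of radius $cT/2$.

The assumptions are sharp in two respects (cf. Theorem \ref{thm:sharp}). A ball of radius less than $cT/2$ may contain no $T$-periodic solution. And if \eqref{eq:new} is replaced by $V\le-|x|^{-\beta}$ with $\beta<1$, the actions of the $T$-periodic solutions may be bounded, even under \eqref{eq:old}; for $\beta<1/2$ there may be no such solution at all.

As a first application, we treat the Li\'enard-Wiechert field of attracting charges superposed on any regular periodic external field. Repelling charges are also allowed, either far enough from the attracting ones or, for static and rigidly rotating configurations, at any distance. Repelling charges in general motion near the attracting ones are not covered. As a second application, we prove that \eqref{eq:kepler} has infinitely many $T$-periodic solutions in space for \emph{every} $T$-periodic $U$ of class $C^1$. They can be counted by the total angle swept by $x/|x|$, which takes over the role of the winding number. For the Newtonian forced Kepler problem, infinitely many periodic solutions are known in a generalized sense that allows collisions \cite{Zh}; ours are collision-free.

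The idea of the proof is the following. A path of large action in a bounded region must pass near a singularity, and the speed limit then confines all of it. We may therefore alter the potentials far away, provided that we can produce critical points at high levels. To this end we consider the paths whose direction, seen from $r_1$, is reversed $2k$ times in a period. Such paths have large action, and they cannot be avoided by deforming a certain explicit torus of paths.

Several ingredients come from earlier work. That the speed limit turns a Keplerian singularity into a strong force, in the sense of Gordon \cite{Go}, was observed in \cite{BDP1}, and the device of shrinking test paths onto $r_1$ is taken from \cite{BDP2}. The use of the loop space of the sphere is classical for Newtonian singular systems \cite{ACZ,Ma}. Our tori are cycles of broken geodesics of Bott-Samelson type \cite{BS}, and the passage from free to based loops follows Fadell and Husseini \cite{FH}. In place of non-smooth critical point theory we use a quadratic modification of the Lagrangian and an a priori estimate, in the spirit of Abbondandolo and Figalli \cite{AF}.

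The paper is organized as follows. Section \ref{sec2} contains the topological lemmas and a min-max theorem. Section \ref{sec3} is devoted to the main result, Section \ref{sec4} to its applications and Section \ref{sec5} to the counterexamples.

\section{An abstract result}\label{sec2}

Let $\LL=C(\RR/T\ZZ,S^2)$, with the uniform topology. Let $e=(1,0,0)$ and $\LL_e=\{u\in\LL:u(0)=e\}$. Both spaces are path-connected. For an integer $k\ge1$ we define
$$
Z_k=\big\{u\in\LL:\ \exists\ 0<t_1<\dots<t_{2k-1}<T\ \text{ with }\ u(t_j)=(-1)^ju(0)\ \text{ for all }j\big\}.
$$
A loop in $Z_k$ consists of $2k$ arcs with antipodal endpoints, so that
\begin{equation}\label{eq:length}
\operatorname{length}(u)\ge2\pi k,\qquad\forall\,u\in Z_k.
\end{equation}
For $\theta\in\TT^{2k-1}=(\RR/2\pi\ZZ)^{2k-1}$, put $\theta_0=0$ and let $u_\theta:\RR\to S^2$ be the $2\pi k$-periodic curve given by
$$
u_\theta(s)=\big(|\cos s|\cos\theta_j,\ |\cos s|\sin\theta_j,\ \sin s\big),\qquad |s-j\pi|\le\frac\pi2,\quad j=0,\dots,2k-1.
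$$
It runs with unit speed along $2k$ meridians. We define $\sigma_k:\TT^{2k-1}\to\LL_e$ by $\sigma_k(\theta)(t)=u_\theta(2\pi kt/T)$.

Cohomology is singular, with rational coefficients. We shall use Serre's theorem \cite{Se} that $H^*(\LL_e)$ is the tensor product of an exterior algebra on a class $\xi$ of degree $1$ and a polynomial algebra on a class $\upsilon$ of degree $2$. In particular,
\begin{equation}\label{eq:serre}
H^{2k-1}(\LL_e)\ \text{ is one-dimensional and spanned by }\ \xi\smile\upsilon^{k-1}.
\end{equation}
In what follows $P$ denotes a compact polyhedron, and all maps are continuous.

\begin{Lemma}\label{lem:class}
The set $Z_k$ is closed. Moreover, there is $\omega_k\in H^{2k-1}(\LL)$ such that $\sigma_k^*\omega_k\ne0$, while $\varphi^*\omega_k=0$ for every $\varphi:P\to\LL\setminus Z_k$.
\end{Lemma}

\begin{proof}
Let $n=2k-1$ and $\Delta=\{0\le t_1\le\dots\le t_n\le T\}$. Consider
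$$
\ev:\LL\times\Delta\to(S^2)^{n+1},\qquad\ev(u,t)=(u(0),u(t_1),\dots,u(t_n)),
$$
and the compact submanifold $Y=\{(a,-a,\dots,a,-a):a\in S^2\}$, of codimension $2n$. If $t\in\partial\Delta$, two cyclically consecutive entries of $\ev(u,t)$ coincide, so $\ev(u,t)\notin Y$. Hence $Z_k$ is the projection of $\ev^{-1}(Y)$ on $\LL$, and it is closed because $\Delta$ is compact.

Since $Y$ and $(S^2)^{n+1}$ are orientable, there is a Thom class $\tau\in H^{2n}\big((S^2)^{n+1},(S^2)^{n+1}\setminus Y\big)$. Let $\omega_k$ correspond to $\ev^*\tau$ under the K\"unneth isomorphism
$$
H^{2n}(\LL\times\Delta,\LL\times\partial\Delta)\cong H^n(\LL).
$$
By naturality, $\varphi^*\omega_k$ corresponds to the pull-back of $\tau$ by $\ev\circ(\varphi\times\mathrm{id})$. If $\varphi$ misses $Z_k$, this map misses $Y$ and the pull-back vanishes.

Now take $\varphi=\sigma_k$. The curve $u_\theta$ meets the equator only for $s\in\pi\ZZ$. Thus $\ev(\sigma_k(\theta),t)\in Y$ exactly when $t_j=jT/(2k)$ and $\theta_j=j\pi$ for every $j$. Near this single point, the pair $(\theta_j,t_j)$ gives spherical coordinates for the entry of index $j$. The map is therefore a local diffeomorphism onto $\{e\}\times(S^2)^n$, which is transverse to $Y$. So the pull-back of $\tau$ takes the value $\pm1$ on the fundamental class of $(\TT^n\times\Delta,\TT^n\times\partial\Delta)$.
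\end{proof}

\begin{Definition}
A map $\varphi:P\to\LL$ is \emph{$k$-essential} if it is homotopic to a map with values in $\LL_e$ and $\varphi^*\omega_k\neq0$.
\end{Definition}

\begin{Lemma}\label{lem:essential}
The following properties hold.
\begin{itemize}
\item[(P1)] The map $\sigma_k$ is $k$-essential, and so is any map homotopic to a $k$-essential one.
\item[(P2)] The image of a $k$-essential map meets $Z_k$.
\item[(P3)] Let $\varphi:P\to\LL$ be $(k+1)$-essential and let $P=P'\cup P''$, where $P',P''$ are subpolyhedra. If $P''$ is empty or $\varphi|_{P''}$ is null-homotopic, then $\varphi|_{P'}$ is $k$-essential.
\end{itemize}
\end{Lemma}

\begin{proof}
(P1) and (P2) follow from Lemma \ref{lem:class}. In (P3) we may assume that $\varphi$ takes values in $\LL_e$. Consider a homotopy in $\LL$ from $\varphi|_{P''}$ to the constant loop $e$. For $p\in P''$, the base point describes during the homotopy a loop $\ell_p$ based at $e$. Then $\varphi|_{P''}$ is homotopic in $\LL_e$ to $p\mapsto\ell_p*\ell_p^{-1}$, and hence to a constant. So $\varphi^*\upsilon$ vanishes on $P''$.

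By \eqref{eq:serre} and Lemma \ref{lem:class}, the restriction of $\omega_j$ to $\LL_e$ is a non-zero multiple of $\xi\smile\upsilon^{j-1}$, for every $j$. Thus $\varphi^*\omega_{k+1}$ is a multiple of $\varphi^*\omega_k\smile\varphi^*\upsilon$. If $\varphi^*\omega_k$ vanished on $P'$, this product would vanish on $P'\cup P''=P$, against the assumption.
\end{proof}

We also recall the deformation theorem \cite[Theorem A.4]{Ra}. Let $J$ be a $C^1$ functional on a Banach space $X$ satisfying the Palais-Smale condition. Let $\lambda\in\RR$, $\bar\epsilon>0$, and let $\mathcal N$ be a neighbourhood of the set of critical points at level $\lambda$ (if there are none, $\mathcal N=\emptyset$ is allowed). Then there are $\epsilon\in(0,\bar\epsilon)$ and a homotopy $\eta:[0,1]\times X\to X$ with $\eta(0,\cdot)=\mathrm{id}$, $J(\eta(s,x))\le J(x)$ and
$$
\eta\big(1,\{J\le\lambda+\epsilon\}\setminus\mathcal N\big)\subset\{J\le\lambda-\epsilon\}.
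$$

\begin{Theorem}\label{thm:abstract}
Let $X$ be a Banach space, $\Lambda\subset X$ an open set and $\nu:\Lambda\to\LL$ a continuous map. Let $J\in C^1(X)$ satisfy the Palais-Smale condition. Suppose that, for some integers $1\le k\le l$ and some real numbers $a<b$,
\begin{itemize}
\item[(i)] $\{J\le b\}\subset\Lambda$;
\item[(ii)] $J(x)\ge a$ whenever $x\in\Lambda$ and $\nu(x)\in Z_k$;
\item[(iii)] there is $f:P\to\Lambda$ such that $\nu\circ f$ is $l$-essential and $\max J\circ f<b$.
\end{itemize}
Then $J$ has at least $l-k+1$ critical points with values in $[a,b]$.
\end{Theorem}

\begin{proof}
Let $\mathcal F_j$ be the family of all maps $f$ from a compact polyhedron to $\Lambda$ such that $\nu\circ f$ is $j$-essential, and set
$$
c_j=\inf_{f\in\mathcal F_j}\max J\circ f.
$$
By (P3) we have $\mathcal F_{j+1}\subset\mathcal F_j$. Together with (P2), (ii) and (iii), this gives $a\le c_k\le\dots\le c_l<b$. We apply the deformation theorem at level $c_j$ with $\bar\epsilon=b-c_j$. Observe that
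\begin{equation}\label{eq:nomap}
\text{no $f\in\mathcal F_j$ has its image in }\{J\le c_j+\epsilon\}\setminus\mathcal N.
\end{equation}
Otherwise the homotopy $\eta(s,f(\cdot))$ would stay in $\Lambda$ by (i), and by (P1) it would end at an element of $\mathcal F_j$ on which $J\le c_j-\epsilon$. If $c_j$ were not critical we could take $\mathcal N=\emptyset$, and \eqref{eq:nomap} would contradict the definition of $c_j$. So $c_k,\dots,c_l$ are critical values.

It remains to show that, if $c_j=c_{j+1}$ for some $k\le j<l$, this level carries infinitely many critical points. Suppose there are finitely many. Let $U\subset\Lambda$ be a union of disjoint open balls centred at them, and let $\mathcal N$ be the union of the closed balls of half the radius. Note that $\nu|_U$ is null-homotopic. Choose $f:P\to\Lambda$ in $\mathcal F_{j+1}$ with $\max J\circ f\le c_j+\epsilon$. After a fine subdivision, we can write $P=P'\cup P''$ with $f(P')\cap\mathcal N=\emptyset$ and $f(P'')\subset U$. By (P3), $f|_{P'}\in\mathcal F_j$, which contradicts \eqref{eq:nomap}.
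\end{proof}

\section{The main result}\label{sec3}

We now consider the equation
\begin{equation}\label{eq:lorentz}
\frac{d}{dt}\left(\frac{\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right)=E(t,x)+\dot x\times B(t,x),
\end{equation}
with $E$ and $B$ as in \eqref{eq:fields}. Solutions are always classical, with $|\dot x|<c$.

In view of the application to rotating charges, we allow periodicity up to a rotation. Fix $T>0$ and $R\in SO(3)$. A curve $x:\RR\to\RR^3$ is \emph{$(T,R)$-periodic} if $x(t+T)=Rx(t)$ for all $t$. A set or a function is \emph{invariant} if it is unchanged by $(t,x)\mapsto(t+T,Rx)$. The usual periodic problem is the case $R=\Id$.

Let $r_1,\dots,r_N$, with $N\ge1$, be $(T,R)$-periodic curves of class $C^1$, with $\|\dot r_i\|_\infty<c$ and with pairwise disjoint graphs. We write
$$
d(t,x)=\min_i|x-r_i(t)|,\qquad\Sigma=\{(t,x):d(t,x)=0\}.
$$
Let $\KK$ be the union of the graphs of all $(T,R)$-periodic $c$-Lipschitz curves whose graph meets $\Sigma$. For such a curve $|x-r_i|$ is $T$-periodic, so
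\begin{equation}\label{eq:K}
\Sigma\subset\KK\subset\bigcup_{i=1}^N\Big\{(t,x):|x-r_i(t)|\le\big(c+\|\dot r_i\|_\infty\big)\frac T2\Big\}.
\end{equation}
Finally, let $\OO\subset\RR\times\RR^3$ be any invariant open set containing $\KK$, and let $\Omega=\OO\setminus\Sigma$.

\begin{Theorem}\label{thm:main}
Let $V:\Omega\to\RR$ and $A:\Omega\to\RR^3$ be of class $C^1$, with $V(t+T,Rx)=V(t,x)$ and $A(t+T,Rx)=RA(t,x)$. Assume that
\begin{itemize}
\item[(S)] there are $\delta>0$ and a continuous non-increasing $g:(0,\infty)\to[0,\infty)$, with $\int_0^1g=+\infty$, such that
$$
-V(t,x)-c|A(t,x)|\ge g(d(t,x)),\qquad\forall\,(t,x)\in\Omega\text{ with }d(t,x)<\delta.
$$
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(a)] Equation \eqref{eq:lorentz} has a sequence $\{x_j\}$ of $(T,R)$-periodic solutions, with graph in $\Omega$, such that
$$
I(x_j)\to+\infty\qquad\text{and}\qquad\min_td(t,x_j(t))\to0.
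$$
\item[(b)] Suppose in addition that
\begin{itemize}
\item[(C)] $r_1$ is of class $C^2$ and, for some $\alpha>0$, the functions $V-V^0$ and $A-A^0$ are bounded for $|x-r_1(t)|$ small, where
$$
V^0=-\frac{\alpha}{\sqrt{|y|^2-|v\times y|^2/c^2}},\quad A^0=\frac{v}{c^2}\,V^0,\quad y=x-r_1(t),\quad v=\dot r_1(t).
$$
\end{itemize}
Then there is $C>0$ such that, whenever $C\le b'\le b''$, the number of $(T,R)$-periodic solutions with $b'\le I(x)\le b''$ is at least
$$
\frac{c}{2\pi\alpha}\,(b''-b')-C.
$$
\end{itemize}
\end{Theorem}

\begin{Remark}
Under the hypotheses of \cite[Theorem 3.1]{BDP2}, condition (S) holds with $R=\Id$, $\OO=\RR\times\RR^3$ and $g(s)=(1-\kappa')\kappa/s$. That theorem is thus contained in (a). Condition (S) also admits singularities weaker than the Keplerian one, such as $g(s)=1/(s|\log s|)$ for small $s$.
\end{Remark}

\begin{Remark}\label{rem:C}
The pair $(V^0,A^0)$ is the Coulomb potential boosted to the instantaneous velocity of $r_1$. Since $-V^0-c|A^0|\ge\alpha(1-|v|/c)/|y|$, condition (C) implies (S) near the graph of $r_1$. The constant in (b) has a simple meaning: for $V=-\alpha/|x|$ and $A=0$, the circular solutions making $k$ turns in time $T$ have action $2\pi\alpha k/c+O(1)$.
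\end{Remark}

We turn to the proof. Replacing $x$, $V$, $A$, $\alpha$ and $I$ with $x/c$, $V/c^2$, $A/c$, $\alpha/c^3$ and $I/c^2$, we may assume that $c=1$.

We first modify the potentials away from $\KK$. By \eqref{eq:K} and the Ascoli-Arzel\`a theorem, $\KK$ has compact image in the quotient manifold of $\RR\times\RR^3$ by $(t,x)\mapsto(t+T,Rx)$. Hence there is a smooth invariant function $\chi$ with values in $[0,1]$, equal to $1$ on an invariant open set $\OO'\supset\KK$, whose support is contained in $\OO$ and is bounded in $x$. We replace $V$ and $A$ with
$$
\chi V-(1-\chi)|x|^2\qquad\text{and}\qquad\chi A,
$$
which are of class $C^1$ on the whole complement of $\Sigma$. For the rest of this section $V$, $A$ and $I$ refer to these new potentials, and we call \eqref{eq:lorentz} the \emph{modified equation}. Nothing has changed in $\OO'$. By (S) and compactness, there is $C_0\ge0$ such that
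\begin{equation}\label{eq:global}
-V-|A|\ge g(d)+|x|^2-C_0\qquad\text{outside }\Sigma.
\end{equation}

Let $X$ be the Hilbert space of $(T,R)$-periodic curves of class $H^1_{\rm loc}$, with the norm of $H^1(0,T)$. We set $\mu(x)=\min_td(t,x(t))$ and
$$
\Lambda=\{x\in X:x(t)\ne r_1(t)\ \ \forall\,t\},\qquad D=\{x\in X:\|\dot x\|_\infty\le1,\ \mu(x)>0\}\subset\Lambda.
$$
If $\|\dot x\|_\infty\le1$, the function $d(t,x(t))$ is $2$-Lipschitz. Integrating \eqref{eq:global} over a period that starts at a minimum point of this function, we get
\begin{equation}\label{eq:barrier}
x\in D,\quad\mu(x)\le\varepsilon\quad\Longrightarrow\quad I(x)\ge\Phi(\varepsilon):=\int_0^Tg(\varepsilon+2t)\,dt-C_0T.
\end{equation}
By (S), $\Phi(\varepsilon)\to+\infty$ as $\varepsilon\to0^+$.

The first lemma shows that solutions of large action are not affected by the modification.

\begin{Lemma}\label{lem:local}
Let $\{x_j\}$ be $(T,R)$-periodic solutions of the modified equation with $I(x_j)\to+\infty$. Then $\mu(x_j)\to0$, and the graph of $x_j$ lies in $\OO'$ for $j$ large.
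\end{Lemma}

\begin{proof}
The function $|x_j|$ is $T$-periodic and $1$-Lipschitz. If its maximum were large enough, the graph of $x_j$ would not meet the support of $\chi$. The momentum $p_j=\dot x_j/\sqrt{1-|\dot x_j|^2}$ would then satisfy $\dot p_j=2x_j$, and the periodic function $x_j\cdot p_j$ would have derivative $\dot x_j\cdot p_j+2|x_j|^2>0$. Hence $\{x_j\}$ is uniformly bounded.

The potentials are bounded wherever $|x|$ is bounded and $d$ is bounded away from zero. So $I(x_j)\to+\infty$ forces $\mu(x_j)\to0$. Every subsequence of $\{x_j\}$ then has a further subsequence converging uniformly to a $(T,R)$-periodic $1$-Lipschitz curve whose graph meets $\Sigma$. This graph lies in $\KK\subset\OO'$, and the conclusion follows.
\end{proof}

Next we define the map $\nu$. Let $Q(t)$ be a one-parameter group of rotations with $Q(T)=R$, and put $v=\dot r_1$ and $\Gamma=(1-|v|^2)^{-1/2}$. If (C) is assumed, let
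$$
S(t)=\Id+\frac{\Gamma^2}{\Gamma+1}\,v\otimes v,
$$
which stretches the direction of $v$ by the factor $\Gamma$. Otherwise let $S=\Id$. In both cases $M=Q^{-1}S$ is invertible, of class $C^1$, and $M(t+T)=M(t)R^{-1}$. For $x\in\Lambda$ the curve $z=M(x-r_1)$ is therefore $T$-periodic, and
$$
\nu(x)=z/|z|
$$
defines a continuous map $\nu:\Lambda\to\LL$. We introduce the numbers
\begin{align*}
a_k&=\inf\{I(x):x\in D,\ \nu(x)\in Z_k\},\\
b_k&=\inf\{\sup I\circ f:\ f:P\to D,\ \nu\circ f\text{ is $k$-essential}\},
\end{align*}
where $P$ ranges over compact polyhedra and $D$ has the topology of $X$. By (P2) and (P3), $a_k\le b_l$ whenever $k\le l$.

\begin{Lemma}\label{lem:levels}
We have $b_k<+\infty$ for every $k$, and $a_k\to+\infty$ as $k\to\infty$.
\end{Lemma}

\begin{proof}
Let $x_\theta=r_1+\rho M^{-1}\sigma_k(\theta)$. Since $\|\dot r_1\|_\infty<1$, for $\rho>0$ small this is a continuous family in $D$, on which $I$ is bounded. As $\nu(x_\theta)=\sigma_k(\theta)$, we get $b_k<+\infty$.

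If $x\in D$, then $|\dot z|\le C(1+|z|)$ with $C$ independent of $x$. If also $\nu(x)\in Z_k$, then \eqref{eq:length} gives
\begin{equation}\label{eq:angle}
2\pi k\le\int_0^T\frac{|\dot z|}{|z|}\,dt\le CT\Big(1+\frac1{\min|z|}\Big).
\end{equation}
Hence $\mu(x)\le C'/k$ for $k$ large, and $a_k\ge\Phi(C'/k)$ by \eqref{eq:barrier}.
\end{proof}

For a Coulomb singularity the two sequences agree up to a bounded error.

\begin{Lemma}\label{lem:coulomb}
If (C) holds, there is $C_*>0$ such that
$$
2\pi\alpha k-C_*\le a_k\le b_k\le2\pi\alpha k+C_*\qquad\text{for all large }k.
$$
\end{Lemma}

\begin{proof}
For $x\in\Lambda$, put
$$
y=x-r_1,\qquad z=My,\qquad\zeta=M\dot y,\qquad w=Q^{-1}v,\qquad\psi=\Gamma(1-v\cdot\dot x).
$$
The function $w$ is $T$-periodic and of class $C^1$, with $\|w\|_\infty<1$. Moreover $|\zeta-\dot z|\le C_1|z|$, where $C_1=\sup\|\dot MM^{-1}\|$. The matrix $S$ is symmetric, $Sv=\Gamma v$, and $|Sh|^2=|h|^2+\Gamma^2(v\cdot h)^2$ for every $h\in\RR^3$. From these relations we obtain
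\begin{equation}\label{eq:boost}
\psi=\frac1\Gamma-w\cdot\zeta,\qquad\psi^2-|\zeta|^2=1-|\dot x|^2,\qquad-V^0+A^0\cdot\dot x=\frac{\alpha\psi}{|z|}.
\end{equation}
In particular, $|\dot x|\le1$ if and only if $|\zeta|\le\psi$.

\smallskip
\emph{Lower bound.} For $x\in D$ we have $-V+A\cdot\dot x\ge-V^0+A^0\cdot\dot x-C$. Near the graph of $r_1$ this follows from (C). Elsewhere it follows from \eqref{eq:global}, since $V^0$ and $A^0$ are bounded there. If $\nu(x)\in Z_k$, then \eqref{eq:boost} and the first inequality in \eqref{eq:angle} yield
$$
I(x)\ge\alpha\int_0^T\frac{|\zeta|}{|z|}\,dt-CT\ge2\pi\alpha k-(\alpha C_1+C)T.
$$

\smallskip
\emph{Upper bound.} We run along the curves $u_\theta$ almost at the speed of light. Let $\tau(t)=\int_0^t\Gamma^{-1}$ and $\lambda=2\pi k/\tau(T)$, with $k$ so large that $\lambda>\|\Gamma\|_\infty\|\dot w\|_\infty$. Define $s=s_\theta(t)$ by
$$
s+w(t)\cdot u_\theta(s)-\lambda\tau(t)=0.
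$$
The left-hand side increases in $s$ with slope at least $1-\|w\|_\infty$, and it is Lipschitz and strictly decreasing in $t$. So $s_\theta$ is well defined, Lipschitz and strictly increasing. It depends continuously on $\theta$, uniformly in $t$, and $s_\theta(t+T)=s_\theta(t)+2\pi k$. Except at the finitely many times per period at which $u_\theta(s_\theta)$ is a pole,
\begin{equation}\label{eq:sdot}
\dot s_\theta\,\big(1+w\cdot u_\theta'(s_\theta)\big)=\frac\lambda\Gamma-\dot w\cdot u_\theta(s_\theta).
\end{equation}
Let $C_2=\|\Gamma\|_\infty(\|\dot w\|_\infty+2C_1)$ and $\rho=1/(\lambda+C_2)$. We set
$$
z=\rho\,u_\theta(s_\theta),\qquad x_\theta=r_1+M^{-1}z.
$$
By \eqref{eq:sdot} and dominated convergence, $\theta\mapsto x_\theta$ is continuous with values in $X$. Interpolating linearly between $s_\theta(t)$ and $2\pi kt/T$, we see that $\theta\mapsto\nu(x_\theta)$ is homotopic to $\sigma_k$, hence $k$-essential. Again by \eqref{eq:sdot},
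$$
|\zeta|+w\cdot\zeta\le|\dot z|+w\cdot\dot z+2C_1\rho\le\rho\Big(\frac\lambda\Gamma+\|\dot w\|_\infty+2C_1\Big)\le\frac1\Gamma,
$$
that is, $|\dot x_\theta|\le1$. For $k$ large $\rho$ is small, so $x_\theta\in D$ and (C) applies along $x_\theta$. Since $\int_0^Tw\cdot\dot z=-\int_0^T\dot w\cdot z$, we find
$$
\int_0^T\frac{\psi}{|z|}\,dt=\frac{\tau(T)}\rho-\frac1\rho\int_0^Tw\cdot\zeta\,dt\le2\pi k+(C_2+\|\dot w\|_\infty+C_1)T.
$$
The kinetic part of $I$ is at most $T$. By (C) and \eqref{eq:boost} we conclude that $I(x_\theta)\le2\pi\alpha k+C_*$, with $C_*$ independent of $k$ and $\theta$.
\end{proof}

We now obtain solutions between the levels $a_k$ and $b_l$.

\begin{Lemma}\label{lem:solutions}
For $1\le k\le l$, the modified equation has at least $l-k+1$ solutions which are $(T,R)$-periodic and satisfy $a_k-1\le I(x)\le b_l+1$.
\end{Lemma}

\begin{proof}
Let $b=b_l+1$. Choose $f:P\to D$ with $\nu\circ f$ $l$-essential and $\sup I\circ f<b$, and fix $\varepsilon>0$ with $\Phi(\varepsilon)>b$.

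\smallskip
\emph{Step 1: a family of regular functionals.} Let $\chi_\varepsilon$ be a smooth invariant function with values in $[0,1]$, vanishing near $\Sigma$ and equal to $1$ where $d\ge\varepsilon$. The potentials
$$
V_\varepsilon=\chi_\varepsilon V-(1-\chi_\varepsilon)\big(g(\varepsilon)+|x|^2\big),\qquad A_\varepsilon=\chi_\varepsilon A
$$
are of class $C^1$ on $\RR\times\RR^3$, and $A_\varepsilon$ is bounded. By \eqref{eq:global},
\begin{equation}\label{eq:globaleps}
-V_\varepsilon-|A_\varepsilon|\ge g(\max\{d,\varepsilon\})+|x|^2-C_0.
\end{equation}
Let $\gamma(s)=(1-s^2)^{-1/2}$ for $0\le s<1$ and $\gamma(s)=+\infty$ for $s\ge1$. For $n\in\{1,2,\dots,\infty\}$ we define
$$
F_n(h)=\int_0^{|h|}s\min\{\gamma(s),n\}\,ds,\qquad J_n(x)=\int_0^T\big(F_n(\dot x)-V_\varepsilon(t,x)+A_\varepsilon(t,x)\cdot\dot x\big)\,dt.
$$
The convex functions $F_n$ increase from $F_1(h)=|h|^2/2$ to $F_\infty$, which equals $1-\sqrt{1-|h|^2}$ for $|h|\le1$ and $+\infty$ otherwise.

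The argument giving \eqref{eq:barrier}, applied to \eqref{eq:globaleps}, shows that $J_\infty(x)\ge\Phi(\varepsilon)$ whenever $\mu(x)\le\varepsilon$. Therefore
\begin{equation}\label{eq:sublevel}
J_\infty(x)\le b\quad\Longrightarrow\quad x\in D,\quad\mu(x)>\varepsilon,\quad J_\infty(x)=I(x).
\end{equation}
Also from \eqref{eq:globaleps},
\begin{equation}\label{eq:coercive}
J_n(x)\ge\tfrac12\|\dot x\|_{L^2}^2-\|A_\varepsilon\|_\infty\|\dot x\|_{L^1}+\|x\|_{L^2}^2-C_0T.
\end{equation}
Thus the sublevels of $J_n$ are bounded in $X$, uniformly in $n$.

Let $n$ be finite. Then $\nabla F_n(h)=\min\{\gamma(|h|),n\}\,h$ is a homeomorphism of $\RR^3$ with linear growth, so $J_n\in C^1(X)$. Since $F_n-F_1$ is convex,
\begin{equation}\label{eq:monotone}
(\nabla F_n(h)-\nabla F_n(h'))\cdot(h-h')\ge|h-h'|^2.
\end{equation}
A Palais-Smale sequence $\{x_j\}$ for $J_n$ is bounded, so along a subsequence $x_j\to x$ weakly and uniformly. Then $(dJ_n(x_j)-dJ_n(x))[x_j-x]\to0$, and in this expression the terms containing the potentials tend to zero. By \eqref{eq:monotone}, $\dot x_j\to\dot x$ in $L^2$. Hence $J_n$ satisfies the Palais-Smale condition.

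\smallskip
\emph{Step 2: critical points of $J_n$.} Suppose that $n_j\to\infty$ and $J_{n_j}(x_j)\le b$. By \eqref{eq:coercive}, along a subsequence $x_j\to x$ weakly and uniformly. Each $J_n$ with $n$ finite is weakly lower semicontinuous, so $J_n(x)\le\liminf_jJ_n(x_j)\le\liminf_jJ_{n_j}(x_j)$. By monotone convergence,
$$
J_\infty(x)\le\liminf_jJ_{n_j}(x_j)\le b.
$$
From \eqref{eq:sublevel} we get $x\in D$ and $\mu(x)>\varepsilon$, hence $\mu(x_j)>\varepsilon$ for large $j$. If in addition $\nu(x_j)\in Z_k$ for all $j$, then $\nu(x)\in Z_k$ because $Z_k$ is closed, and so $\liminf_jJ_{n_j}(x_j)\ge I(x)\ge a_k$.

Arguing by contradiction, we deduce that for all large $n$
\begin{equation}\label{eq:far}
J_n(x)\le b\quad\Longrightarrow\quad\mu(x)>\varepsilon,
\end{equation}
and that $J_n(x)\ge a_k-1$ whenever $x\in\Lambda$ and $\nu(x)\in Z_k$. Finally, \eqref{eq:barrier} gives $\mu>\varepsilon$ on $f(P)$, so that $J_n\circ f\le J_\infty\circ f=I\circ f$. Theorem \ref{thm:abstract} now provides, for every large $n$, at least $l-k+1$ critical points of $J_n$ with values in $[a_k-1,b]$.

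\smallskip
\emph{Step 3: a bound on the momentum.} Let $x$ be one of these critical points, and let $p=\nabla F_n(\dot x)$. By \eqref{eq:far}, $V_\varepsilon$ and $A_\varepsilon$ coincide with $V$ and $A$ near the graph of $x$. The Euler-Lagrange equation says that $p$ is absolutely continuous, with
$$
\dot p=E(t,x)+\dot x\times B(t,x),\qquad p(T)=Rp(0).
$$
In particular $\dot x$ is continuous and $p$ is of class $C^1$. By \eqref{eq:coercive} and \eqref{eq:far}, we have $\int_0^T|\dot p|\le K$, with $K$ independent of $n$ and $x$.

Write $p(0)=p'+p''$, where $Rp'=p'$ and $p''\perp\ker(R-\Id)$. Since $|(R-\Id)p''|=|p(T)-p(0)|\le K$, we have $|p''|\le C_RK$, with $C_R$ depending only on $R$. On the other hand,
$$
\int_0^Tp'\cdot\dot x\,dt=p'\cdot(R-\Id)x(0)=0.
$$
As $p$ is a positive multiple of $\dot x$, there is $t_0\in[0,T]$ with $p'\cdot p(t_0)=0$. Then $|p'|^2=p'\cdot(p(0)-p(t_0))\le K|p'|$. Altogether, $\|p\|_\infty\le(2+C_R)K$.

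If $\gamma(|\dot x(t)|)\ge n$ for some $t$, then $|p(t)|\ge\sqrt{n^2-1}$, which is impossible for $n$ large. For such $n$ we therefore have $|\dot x|<1$, $p=\dot x/\sqrt{1-|\dot x|^2}$ and $J_n(x)=I(x)$. So the critical points of Step 2 are the required solutions.
\end{proof}

We can now conclude the proof of Theorem \ref{thm:main}. By Lemma \ref{lem:local}, there is $b_*$ such that every $(T,R)$-periodic solution of the modified equation with $I\ge b_*$ has its graph in $\OO'$. It then solves the original equation and has the same action for both sets of potentials. Statement (a) follows from Lemma \ref{lem:solutions} with $l=k$, together with Lemmas \ref{lem:levels} and \ref{lem:local}.

For (b), let $b'\ge b_*$ be large. Let $k$ be the least integer with $2\pi\alpha k-C_*-1\ge b'$, and let $l$ be the greatest integer with $2\pi\alpha l+C_*+1\le b''$. By Lemmas \ref{lem:coulomb} and \ref{lem:solutions} (or trivially, if $l<k$), the number of solutions with action in $[b',b'']$ is at least
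$$
l-k+1\ge\frac{b''-b'-2C_*-2}{2\pi\alpha}-1.
$$
This completes the proof. \qed

\section{Applications}\label{sec4}

We return to the two models considered in \cite[Section 4]{BDP2}.

\subsection{Li\'enard-Wiechert potentials in an external field}

Let charges $q_1,\dots,q_N$ move along $T$-periodic curves $r_1,\dots,r_N$ of class $C^2$, with $\|\dot r_i\|_\infty<c$ and pairwise disjoint graphs. The retarded time $t_i=t_i(t,x)$ is the unique solution of $c(t-t_i)=|x-r_i(t_i)|$. The Li\'enard-Wiechert potentials \cite{Ja} are
$$
V_i=\frac{q_i}{4\pi\varepsilon_0}\,\frac1{|y_i|-y_i\cdot\beta_i},\qquad A_i=\frac{\beta_i}c\,V_i,\qquad\text{where}\quad y_i=x-r_i(t_i),\quad\beta_i=\frac{\dot r_i(t_i)}c.
$$
They are $T$-periodic in $t$ and of class $C^1$ outside the graph of $r_i$. We consider \eqref{eq:lorentz} with
$$
V=V_{\rm ext}+\sum_{i=1}^NV_i,\qquad A=A_{\rm ext}+\sum_{i=1}^NA_i,
$$
where $V_{\rm ext}$ and $A_{\rm ext}$ are arbitrary $C^1$ potentials on $\RR\times\RR^3$, $T$-periodic in time. With our normalization, the charge $q_i$ is attracting if $q_i<0$.

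\begin{Theorem}\label{thm:LW}
Assume that $q_1,\dots,q_n<0$ for some $1\le n\le N$, and that
$$
|r_j(t)-r_i(t)|>\big(c+\|\dot r_i\|_\infty\big)\frac T2,\qquad\forall\,t\in\RR,\quad i\le n<j
$$
(this is no condition if $n=N$). Then conclusions (a) and (b) of Theorem \ref{thm:main} hold for $T$-periodic solutions, with $\alpha=|q_1|/(4\pi\varepsilon_0)$.
\end{Theorem}

\begin{proof}
We apply Theorem \ref{thm:main} to the curves $r_1,\dots,r_n$, with $R=\Id$. We take as $\OO$ the complement of the graphs of the remaining curves; it contains $\KK$ by \eqref{eq:K}. By Remark \ref{rem:C}, it suffices to verify (C) at each attracting charge $q_i$. Near its graph all potentials other than $V_i$ and $A_i$ are bounded.

Let $y=x-r_i(t)$, $v=\dot r_i(t)$ and $\hat y=y_i-|y_i|\beta_i$. Expanding the squares gives
$$
(|y_i|-y_i\cdot\beta_i)^2=|\hat y|^2-|\beta_i\times\hat y|^2.
$$
Since $|y_i-y|\le\|\dot r_i\|_\infty|y_i|/c$, we have $t-t_i=|y_i|/c=O(|y|)$. Therefore, uniformly in $t$,
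$$
\hat y-y=r_i(t)-r_i(t_i)-(t-t_i)\dot r_i(t_i)=O(|y|^2),\qquad\beta_i-\frac vc=O(|y|).
$$
It follows that, as $y\to0$,
$$
(|y_i|-y_i\cdot\beta_i)^2=\big(|y|^2-|v\times y|^2/c^2\big)\big(1+O(|y|)\big).
$$
This and the estimate for $\beta_i$ give (C), with strength $|q_i|/(4\pi\varepsilon_0)$.
\end{proof}

For rigidly rotating configurations, such as a rotating dipole, a single attracting charge suffices and no separation is needed. The static case $Q\equiv\Id$, with any $T>0$, is included.

\begin{Theorem}\label{thm:rotating}
Let $Q$ be a one-parameter group of rotations with $Q(T)=\Id$. Assume that $r_i(t)=Q(t)r_i(0)$ for every $i$ and that, for all $s,t,x$,
\begin{equation}\label{eq:equiv}
V_{\rm ext}(t+s,Q(s)x)=V_{\rm ext}(t,x),\qquad A_{\rm ext}(t+s,Q(s)x)=Q(s)A_{\rm ext}(t,x).
\end{equation}
If $q_1<0$, then, whatever the other charges are, there are $T$-periodic solutions $x_j$ with $I(x_j)\to+\infty$ and $\|x_j-r_1\|_\infty\to0$.
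\end{Theorem}

\begin{proof}
We have $t_i(t+s,Q(s)x)=t_i(t,x)+s$, so $V$ and $A$ also satisfy \eqref{eq:equiv}. Let $\delta>0$ be smaller than the distance from $r_1$ to the other charges, and choose an integer $n>cT/\delta$. We apply Theorem \ref{thm:main} to the single curve $r_1$, with period $T/n$, rotation $R=Q(T/n)$ and $\OO=\{|x-r_1(t)|<\delta\}$. This set contains $\KK$ by \eqref{eq:K}, and (S) was verified in the previous proof. Since $R^n=\Id$, we obtain $T$-periodic solutions of arbitrarily large action with $\|x-r_1\|_\infty<\delta$. Now let $\delta\to0$.
\end{proof}

\subsection{The spatial relativistic Kepler problem with arbitrary forcing}

For a $T$-periodic curve $x$ in $\RR^3\setminus\{0\}$, let
$$
\Theta(x)=\int_0^T\frac{|x\times\dot x|}{|x|^2}\,dt
$$
be the total angle swept by $x/|x|$. For a planar curve turning monotonically $k$ times around the origin, $\Theta(x)=2\pi k$.

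\begin{Theorem}\label{thm:kepler}
Let $m,\alpha>0$ and $\rho>cT/2$. Let $U$ be of class $C^1$ on $\RR\times\{x\in\RR^3:|x|<\rho\}$ and $T$-periodic in time. Then equation \eqref{eq:kepler} has infinitely many $T$-periodic solutions. More precisely, there is $C>0$ such that, whenever $C\le\vartheta'\le\vartheta''$, at least $(\vartheta''-\vartheta')/(2\pi)-C$ of them satisfy $\vartheta'\le\Theta(x)\le\vartheta''$.
\end{Theorem}

\begin{proof}
We may assume that $m=c=1$ and, reducing $\rho$, that $\rho$ is finite and $U$, $\nabla_xU$ are bounded. Theorem \ref{thm:main}(b) applies with $r_1\equiv0$, $V=-\alpha/|x|-U$ and $A=0$. It is thus enough to prove that $I(x)-\alpha\Theta(x)$ is bounded on the set of $T$-periodic solutions. All the bounds below are uniform on this set.

Put $r=|x|$, $\gamma=(1-|\dot x|^2)^{-1/2}$, $h=\gamma-\alpha/r$, $W=\gamma r=\alpha+hr$ and $G=\gamma\,x\cdot\dot x=W\dot r$. The equation gives
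$$
\dot h=\nabla_xU\cdot\dot x,\qquad\dot G=h-\frac1\gamma+x\cdot\nabla_xU.
$$
Since $\dot G$ vanishes somewhere and $\dot h$ is bounded, $h$ is bounded. Then $\dot G$ and $\dot W$ are bounded too. Moreover $\alpha=W-hr\le(1+|h|)W$, so $W$ is bounded away from zero. Hence $\ddot r=(\dot G-\dot W\dot r)/W$ satisfies $|\ddot r|\le C$. From $0<r(t+s)\le r(t)+\dot r(t)s+Cs^2/2$ for all $s\in\RR$, we infer $\dot r^2\le2Cr$.

The angular speed $\omega=|x\times\dot x|/r^2$ therefore satisfies
$$
0\le1-r\omega\le1-r^2\omega^2=\dot r^2+\frac{r^2}{W^2}\le C'r.
$$
Dividing by $r$ and integrating, we get $\int_0^Tdt/r=\Theta(x)+O(1)$. Since $I(x)=\alpha\int_0^Tdt/r+O(1)$, the proof is complete.
\end{proof}

\section{Optimality of the assumptions}\label{sec5}

In this section $c=1$, $R=\Id$ and $r_1\equiv0$. We consider \eqref{eq:lorentz} with
\begin{equation}\label{eq:example}
V(t,x)=-\frac1{|x|^\beta}-\frac{a(t)}{|x|},\qquad A=0,\qquad0<\beta\le1,
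\end{equation}
where $a\ge0$ is smooth and $T$-periodic. These potentials satisfy \eqref{eq:old} and $V\le-|x|^{-\beta}$. For $\beta=1$ they satisfy (S).

\begin{Theorem}\label{thm:sharp}
In each of the following cases, the function $a$ can be chosen with the stated property.
\begin{itemize}
\item[(i)] For $\beta=1$ and a given $\rho\in(0,T/2)$, no $T$-periodic solution satisfies $\|x\|_\infty\le\rho$.
\item[(ii)] For $\beta<1$, the action is bounded on the set of $T$-periodic solutions.
\item[(iii)] For $\beta<1/2$, there are no $T$-periodic solutions.
\end{itemize}
\end{Theorem}

Thus, in Theorem \ref{thm:main}(a), the radius $cT/2$ cannot be reduced and no power $g(s)=s^{-\beta}$ with $\beta<1$ can be admitted.

We take for $a$ a short and strong pulse. Given $\eta\in(0,T/4)$, let $\phi$ be smooth, even, $T$-periodic and non-increasing on $[0,T/2]$, with $\phi=1$ on $[0,\eta]$ and $\phi=0$ on $[2\eta,T/2]$. We put $a=\lambda\phi$ with $\lambda>0$. For a solution $x$, with Lorentz factor $\gamma$ and momentum $p=\gamma\dot x$, we write
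$$
r=|x|,\qquad W=\gamma r,\qquad G=x\cdot p=W\dot r,\qquad L=|x\times p|.
$$
The vector $x\times p$ is constant, $W^2=r^2+G^2+L^2$, and
\begin{equation}\label{eq:virial}
\dot G=\gamma-\frac1\gamma-\frac\beta{r^\beta}-\frac ar\le\frac{\sqrt{G^2+L^2}-a}{r},
\end{equation}
because $\gamma-1/\gamma\le|p|$. On the interval $\mathcal J=[2\eta,T-2\eta]$, the energy $\gamma-r^{-\beta}$ has a constant value $h$.

\begin{Lemma}\label{lem:pulse}
Let $\eta$, $\rho>0$ and $h_0>0$ be given. If $\lambda$ is large enough, every $T$-periodic solution with $\|x\|_\infty\le\rho$ satisfies $h>h_0$.
\end{Lemma}

\begin{proof}
Let $K=h_0\rho+\rho^{1-\beta}$ and $\lambda>(2K+1)(1+\rho/\eta)$. Suppose that $h\le h_0$. At time $-2\eta$ we have $W=hr+r^{1-\beta}\le K$, so $L\le K$. Since $x(-t)$ is also a solution, we may assume $G(0)\ge0$.

Choose $t_1\in(-2\eta,-\eta)$ with $a(t_1)=K+1$. By \eqref{eq:virial}, $\dot G<0$ at every zero of $G$ in $[t_1,0]$. As $G(0)\ge0$, it follows that $G\ge0$, that is $\dot r\ge0$, on $[t_1,0]$. Now consider
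$$
H=\gamma-r^{-\beta}-\frac{\min\{a,K+1\}}r.
$$
We have $\dot H=-\dot a/r\le0$ on $(-2\eta,t_1)$ and $\dot H=-(a-K-1)\dot r/r^2\le0$ on $(t_1,0)$. Hence $H\le h_0$ on $[-2\eta,0]$, which gives $W\le2K+1$ there. On $[-\eta,0]$, inequality \eqref{eq:virial} then yields $\dot G\le-(\lambda-2K-1)/\rho$. Therefore
$$
G(0)\le2K+1-\frac\eta\rho\,(\lambda-2K-1)<0,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Choose $\eta$ small and $h_0>1$ large, so that
\begin{equation}\label{eq:choice}
\frac{\rho^2}2+\frac\rho{h_0}<\Big(1-\frac1{h_0}\Big)\frac{(T-4\eta)^2}8,
\end{equation}
and take $\lambda$ as in Lemma \ref{lem:pulse}. Let $x$ be a $T$-periodic solution with $\|x\|_\infty\le\rho$. On $\mathcal J$ we have $W=hr+1$ and $\dot G=h-1/\gamma$. So the positive function $f=r^2/2+r/h$ satisfies $\dot f=G/h$ and $\ddot f\ge1-1/h_0$. By Taylor's formula at the midpoint of $\mathcal J$, at one of the endpoints $f$ is at least the right-hand side of \eqref{eq:choice}. But $f$ never exceeds the left-hand side, a contradiction.

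\smallskip
(ii) Choose $\eta$ so small that $r_*:=\sqrt{1-\beta}\,(T-4\eta)/2-4\eta>0$, and apply Lemma \ref{lem:pulse} with $\rho=T$ and $h_0=1/\beta$. The $T$-periodic solutions with $\|x\|_\infty>T$ satisfy $r>T/2$ everywhere, so their actions are bounded. For the others $h>1/\beta$, and on $\mathcal J$
$$
\dot G=(1-\beta)\gamma+\beta h-\frac1\gamma\ge(1-\beta)\gamma.
$$
Let $t_0$ be a minimum point of $r$ in $\mathcal J$. For $t\in\mathcal J$ with $t>t_0$ we have $G(t)>G(t_0)\ge0$, so $r$ increases and $\gamma=h+r^{-\beta}$ decreases. Hence $G(t)\ge(1-\beta)\gamma(t)(t-t_0)$, that is, $r\dot r\ge(1-\beta)(t-t_0)$. Arguing symmetrically for $t<t_0$, we obtain
$$
r(t)\ge\sqrt{1-\beta}\,|t-t_0|,\qquad\forall\,t\in\mathcal J.
$$
Using this at the endpoint of $\mathcal J$ farther from $t_0$, together with $|\dot r|\le1$, we also get $r\ge r_*$ on $[-2\eta,2\eta]$. Since $\beta<1$, these two estimates bound $\int_0^T(r^{-\beta}+a/r)\,dt$, and hence the action.

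\smallskip
(iii) We proceed as in (ii), with $\eta$ so small that also $\pi/(1-\beta)+4\eta/r_*<2\pi$. Let $x$ be a $T$-periodic solution. If $L=0$, the motion takes place on a half-line and the radial momentum is strictly decreasing, which is impossible. So $L>0$, the motion is planar, and the polar angle $\vartheta$ of $x$ increases by at least $2\pi$ in a period. Since $\dot\vartheta\le1/r$, this excludes $\|x\|_\infty>T$. Thus $h>1$, and $r\ge r_*$ on $[-2\eta,2\eta]$.

The polar angle $\vartheta_p$ of $p$ can be chosen so that $0<\vartheta_p-\vartheta<\pi$. On $\mathcal J$ we have
$$
\dot\vartheta=\frac L{\gamma r^2},\qquad\dot\vartheta_p=\frac{\beta L}{r^{\beta+2}|p|^2}=\beta\,\frac{\gamma(\gamma-h)}{\gamma^2-1}\,\dot\vartheta\le\beta\dot\vartheta.
$$
So $\vartheta$ increases by less than $\pi/(1-\beta)$ on $\mathcal J$, and by at most $4\eta/r_*$ on $[-2\eta,2\eta]$. The total is less than $2\pi$, a contradiction.
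\end{proof}

\end{document}
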